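\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\mb{{\mathcal B}}
\def\mf{{\mathcal F}}
\def\me{{\mathcal E}}
\def\my{{\mathcal Y}}
\def\e{\mathbb{E}}
\def\tv#1{\left\|#1\right\|_1}

\begin{document}

\title{Coordination via a Relay:\\ A Short Proof of the Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the problem of two nodes that must produce nearly i.i.d.\ samples of a given joint distribution while communicating only with a relay. Haddadpour, Yassaee, Gohari and Aref derived an inner bound for this problem by random binning. We give a short, self-contained proof of their full bound. The relay picks a pair of codewords with probability proportional to a likelihood ratio, and one application of Jensen's inequality controls the error. No binning theorem, covering lemma, Slepian--Wolf decoder or Fourier--Motzkin elimination is needed. Each of the four rate constraints is read off from one term of a one-shot error bound.
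\end{abstract}

\section{Introduction}
In a coordination problem, the nodes of a network communicate in order to produce actions with a prescribed dependence \cite{coordination}. Empirical coordination prescribes only the joint type of the actions. Strong coordination, which is our subject, asks that their joint distribution be close in total variation to an i.i.d.\ one. Wyner's common information problem \cite{wyner} and channel synthesis \cite{cuff} are the basic examples.

Haddadpour, Yassaee, Gohari and Aref \cite{relay} introduced a model in which two nodes, $A_1$ and $A_2$, are linked only through a relay $A_0$. Each node sends one message to the relay and then receives one private reply. Their main result is an inner bound with three auxiliary random variables $U,V,W$. Kurri, Prabhakaran and Sarwate \cite{kurri} later obtained a region of similar form for a coordinator that broadcasts a single message.

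The proof in \cite{relay}, the only one we know of, uses the output statistics of random binning \cite{osrb}. It compares two protocols, invokes the main theorem of \cite{osrb} twice and the Slepian--Wolf theorem for two decoders, and removes an auxiliary common randomness. It then eliminates three auxiliary rates from twelve inequalities. In \cite[Section 1.3]{osrb} this very problem is given as one to which codebook arguments do not easily apply, since they would call for new mutual soft-covering lemmas.

We show that a codebook argument works, and that it needs only elementary inequalities and the weak law of large numbers. The main point is the treatment of the common variable $W$. Instead of arranging for both nodes to decode $W$, we let every codeword of either node carry its own independent random label, which points into one pool of $W$-codewords. The relay gives weight zero to pairs whose labels differ. As a result, the cost of agreeing on $W$ never has to be divided among the four links. The only parameter is the size of the pool, and we choose it explicitly.

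The analytic tools are due to others. Selecting a pair of codewords by its likelihood ratio, and applying Jensen's inequality after conditioning on that pair, is the technique of Yassaee, Aref and Gohari \cite{technique} for Marton coding. It is a relative of Cuff's likelihood encoder \cite{cuff}. Combining this technique with fidelity to approximate distributions is the idea of Yassaee \cite{fidelity}; the resulting weighted sampler is discussed by Liu, Yassaee and Verd\'u \cite{sharp}. These are the closest works in method. Our contribution is the randomly labelled code and the proof of the inner bound that it gives. No result of these papers is assumed.

Section II fixes the notation and the model, and Section III states the bounds of \cite{relay}. Section IV contains the new proof of the inner bound. For completeness, Section V proves the outer bound by a trimmed version of the argument in \cite{relay}. The two proofs are independent.

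\section{Definitions}

\subsection{Notation}
Alphabets are finite or countable, logarithms are in base two, and $\tv{p-q}=\sum_y|p(y)-q(y)|$. We abbreviate $Y=(Y_1,Y_2)$ and $y=(y_1,y_2)$. The information density is
\[
\imath(a;b|c)=\log\frac{p(a,b|c)}{p(a|c)\,p(b|c)},
\]
and $\imath(a;b)$ is its unconditional version. Its mean is the corresponding mutual information, and it is integrable whenever that mean is finite.

\subsection{Problem Statement}
The nodes $A_0,A_1,A_2$ hold independent private randomness $M_0,M_1,M_2$. A code of block length $n$, with finite message sets $\mb_1,\mb_2,\mf_1,\mf_2$, operates as follows.
\begin{itemize}
\item For $k=1,2$, node $A_k$ computes $B_k\in\mb_k$ from $M_k$ and sends it to the relay.
\item The relay computes $(F_1,F_2)\in\mf_1\times\mf_2$ from $(M_0,B_1,B_2)$ and sends $F_k$ to $A_k$.
\item Node $A_k$ computes its output $Y_k^n$ from $(M_k,B_k,F_k)$.
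\end{itemize}

\begin{definition}
A tuple $(R_{f_1},R_{b_1},R_{f_2},R_{b_2})$ of non-negative reals is achievable for a pmf $q(y_1,y_2)$ if there are codes with $|\mb_k|\le2^{nR_{b_k}}$ and $|\mf_k|\le2^{nR_{f_k}}$ whose output pmfs $\hat p_n$ satisfy $\tv{\hat p_n-q^{\otimes n}}\to0$ as $n\to\infty$. The closure of the set of achievable tuples is called the coordination rate region.
\end{definition}

\section{Main Results}
Let $T_{\mathsf{in}}$ consist of the pmfs $p(u,v,w,y)$ that have $Y$-marginal $q$ and satisfy the Markov chain $Y_2-UW-VW-Y_1$, that is,
\begin{equation}\label{eq:markov}
p(y|u,v,w)=p(y_1|v,w)\,p(y_2|u,w).
\end{equation}

\begin{theorem}[Inner bound \cite{relay}]\label{thm:in}
A non-negative rate tuple lies in the coordination rate region of $q$ if, for some $p\in T_{\mathsf{in}}$,
\begin{equation}\label{eq:region}
\begin{split}
R_{f_1}+R_{f_2}&\ge I(Y;W)+I(U;V|W),\\
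R_{b_1}+R_{f_1}&\ge I(Y;VW),\\
R_{b_2}+R_{f_2}&\ge I(Y;UW),\\
R_{b_1}+R_{f_1}+R_{b_2}+R_{f_2}&\ge I(Y;W)+I(U;V|W)+I(Y;UVW).
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}[Outer bound \cite{relay}]\label{thm:out}
Let $\my_1,\my_2$ be finite. Every tuple in the coordination rate region of $q$ satisfies
\begin{equation}\label{eq:outer}
\begin{split}
R_{b_1}+R_{f_1}&\ge I(Y;V),\qquad R_{b_2}+R_{f_2}\ge I(Y;U),\\
R_{f_1}+R_{f_2}&\ge\max\{I(U;Y_1),I(V;Y_2)\}
\end{split}
\end{equation}
for some $p(u,v,y)$ with $Y\sim q$, $Y_1-U-Y_2$, $Y_1-V-Y_2$ and $|\mathcal U|,|\mathcal V|\le|\my_1||\my_2|+1$.
\end{theorem}

\section{Achievability}
We first bound the error at block length one. Theorem \ref{thm:in} follows by applying this bound to a product distribution.

\subsection{A one-shot bound}
Fix $p\in T_{\mathsf{in}}$, nonempty finite message sets, and an integer $N_0\ge1$. Put $N_k=|\mb_k||\mf_k|$ for $k=1,2$ and $N_f=|\mf_1||\mf_2|$. On the support of $p$ define
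\begin{equation}\label{eq:delta}
\Delta=\frac{N_0\,2^{\imath(u;v|w)}}{N_f}
+\frac{2^{\imath(y;vw)}}{N_1}
+\frac{2^{\imath(y;uw)}}{N_2}
+\frac{N_0\,2^{\imath(u;v|w)+\imath(y;uvw)}}{N_1N_2}
+\frac{2^{\imath(y;w)}}{N_0}.
\end{equation}

\begin{lemma}\label{le:one}
Some code of block length one with these message sets has an output pmf $\hat p$ with
\[
\tv{\hat p-q}^2\le 8\,\e_p\!\left[\frac{\Delta}{2+\Delta}\right].
\]
\end{lemma}

\begin{IEEEproof}
\emph{Part (1): The code.} Write $i=(b_1,f_1)$ and $j=(b_2,f_2)$ for the messages seen by $A_1$ and $A_2$, and write $b=(b_1,b_2)$. Draw a pool $W(1),\dots,W(N_0)$ i.i.d.\ from $p(w)$. Given the pool, draw the following, independently for all $i$ and all $j$:
\begin{itemize}
\item a uniform label $S_i\in\{1,\dots,N_0\}$, and then $V_i\sim p(v|W(S_i))$;
\item a uniform label $T_j\in\{1,\dots,N_0\}$, and then $U_j\sim p(u|W(T_j))$.
\end{itemize}
Let
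\[
g(u,v,w,y)=\frac{p(u,v,y|w)}{p(u|w)\,p(v|w)},\qquad
\mu_{ij}(y)=\begin{cases}N_0\,g(U_j,V_i,W(S_i),y)&\text{if }S_i=T_j,\\ 0&\text{otherwise,}\end{cases}
\]
and give the pair $(i,j)$ the weight $\lambda_{ij}=\sum_y\mu_{ij}(y)$.

Each node $A_k$ sends a uniform $b_k$. The relay chooses $(f_1,f_2)$ with probability proportional to $\lambda_{ij}$, or arbitrarily if all $N_f$ of these weights vanish. Then $A_1$ draws $Y_1\sim p(y_1|V_i,W(S_i))$ and $A_2$ draws $Y_2\sim p(y_2|U_j,W(T_j))$. By \eqref{eq:markov}, a pair $(i,j)$ of positive weight produces $y$ with probability $\mu_{ij}(y)/\lambda_{ij}$.

\emph{Part (2): A fixed codebook.} Let $\hat P$ be the output pmf, and let $\Phi=\sum_y\sqrt{\hat P(y)q(y)}$ be its fidelity with $q$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fid}
\tv{\hat P-q}^2\le\sum_y\Big(\sqrt{\hat P(y)}-\sqrt{q(y)}\Big)^2\sum_y\Big(\sqrt{\hat P(y)}+\sqrt{q(y)}\Big)^2=4(1-\Phi^2)\le8(1-\Phi).
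\end{equation}
For each $b$, and each $y$ with $q(y)>0$, set
\[
Z_b=\frac1{N_f}\sum_{f_1,f_2}\lambda_{(b_1,f_1),(b_2,f_2)},\qquad
L_y=\frac{1}{N_1N_2\,q(y)}\sum_{i,j}\mu_{ij}(y).
\]
In the sums below, $b$ is the one determined by $(i,j)$, and terms with $\mu_{ij}(y)=0$ are omitted. In all remaining terms $q(y)$, $Z_b$ and $L_y$ are positive. A pair of positive weight is used with probability $\lambda_{ij}/(N_1N_2Z_b)$. This and the definition of $L_y$ give
\[
\hat P(y)\ge\frac1{N_1N_2}\sum_{i,j}\frac{\mu_{ij}(y)}{Z_b},\qquad
q(y)\ge\frac1{N_1N_2}\sum_{i,j}\frac{\mu_{ij}(y)}{L_y}.
\]
Applying Cauchy--Schwarz to these two sums, and then $\sqrt{Z_bL_y}\le(Z_b+L_y)/2$, we get
\begin{equation}\label{eq:fixed}
\Phi\ge\frac1{N_1N_2}\sum_{i,j}\sum_y\frac{2\mu_{ij}(y)}{Z_b+L_y}.
\end{equation}

\emph{Part (3): Averaging over the codebook.} Fix $(i,j)$. For a label $s$ and a triple with $p(u,v,w)>0$, consider the event
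\[
\me=\{S_i=T_j=s,\ W(s)=w,\ V_i=v,\ U_j=u\}.
\]
These events are disjoint, and $\mu_{ij}$ vanishes outside their union. Since $\Pr(\me)=p(w)p(u|w)p(v|w)/N_0^2$, on $\me$ we have $\Pr(\me)\,\mu_{ij}(y)=p(u,v,w,y)/N_0$. Jensen's inequality for $x\mapsto1/x$ therefore yields
\begin{equation}\label{eq:jensen}
\e\sum_y\frac{2\mu_{ij}(y)}{Z_b+L_y}
\ge\frac1{N_0}\sum_{s}\sum_{u,v,w,y}p(u,v,w,y)\,\frac{2}{\e[Z_b+L_y\mid\me]}.
\end{equation}

Given $\me$, the other pool entries are still i.i.d.\ $p(w)$, and the other labels and codewords are still drawn from the pool by the original rule. Hence
\begin{equation}\label{eq:table}
\e[\mu_{i'j'}(y)\mid\me]=
\begin{cases}
N_0\,g(u,v,w,y),&i'=i,\ j'=j,\\
p(y|v,w),&i'=i,\ j'\ne j,\\
p(y|u,w),&i'\ne i,\ j'=j,\\
\frac1{N_0}p(y|w)+\big(1-\frac1{N_0}\big)q(y),&i'\ne i,\ j'\ne j.
\end{cases}
\end{equation}
Indeed, in the last three cases the labels agree with probability $1/N_0$, which cancels the factor $N_0$ in $\mu_{i'j'}$. In the second case the common label is $s$, and averaging $g$ over $U_{j'}\sim p(\cdot|w)$ gives $p(y|v,w)$. The third case is symmetric. In the fourth case the common label $t$ is uniform, and averaging $g$ over both codewords gives $p(y|W(t))$. This equals $p(y|w)$ if $t=s$, and has mean $q(y)$ otherwise.

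The last three lines of \eqref{eq:table} are pmfs in $y$. So every weight other than $\lambda_{ij}=N_02^{\imath(u;v|w)}$ has conditional mean one, and
\[
\e[Z_b\mid\me]\le1+\frac{N_0\,2^{\imath(u;v|w)}}{N_f}.
\]
The four cases of \eqref{eq:table} account for fractions at most $1/(N_1N_2)$, $1/N_1$, $1/N_2$ and $1$ of all pairs, so
\[
\e[L_y\mid\me]\le\frac{N_0\,2^{\imath(u;v|w)+\imath(y;uvw)}}{N_1N_2}+\frac{2^{\imath(y;vw)}}{N_1}+\frac{2^{\imath(y;uw)}}{N_2}+\frac{2^{\imath(y;w)}}{N_0}+1.
\]
Thus $\e[Z_b+L_y\mid\me]\le2+\Delta$. By \eqref{eq:fixed} and \eqref{eq:jensen}, $\e\,\Phi\ge\e_p[2/(2+\Delta)]$. Some codebook has fidelity at least this mean, and \eqref{eq:fid} gives the claim for that codebook.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:in}}
Suppose that \eqref{eq:region} holds. Then all the mutual informations in it are finite. Fix $\delta>0$, and apply Lemma \ref{le:one} to the product pmf $p^{\otimes n}$ with
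\[
|\mb_k|=\big\lfloor2^{n(R_{b_k}+\delta)}\big\rfloor,\qquad
|\mf_k|=\big\lfloor2^{n(R_{f_k}+\delta)}\big\rfloor,\qquad
N_0=\big\lfloor2^{n(I(Y;W)+\delta)}\big\rfloor.
\]
The information densities are now sums of $n$ i.i.d.\ integrable terms. By the weak law of large numbers, $\frac1n\log$ of the five terms of \eqref{eq:delta} converge in probability to, respectively,
\begin{align*}
&I(Y;W)+I(U;V|W)-R_{f_1}-R_{f_2}-\delta,\\
&I(Y;VW)-R_{b_1}-R_{f_1}-2\delta,\\
&I(Y;UW)-R_{b_2}-R_{f_2}-2\delta,\\
&I(Y;W)+I(U;V|W)+I(Y;UVW)-R_{b_1}-R_{f_1}-R_{b_2}-R_{f_2}-3\delta,\\
&{-\delta}.
\end{align*}
The first four limits are negative by the four inequalities of \eqref{eq:region}, and the fifth is negative too. So $\Delta\to0$ in probability, and $\e[\Delta/(2+\Delta)]\to0$ by bounded convergence. The tuple with each rate increased by $\delta$ is therefore achievable. Letting $\delta\downarrow0$ proves the theorem. \hfill$\blacksquare$

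\section{Converse}
We follow \cite{relay}, except that past outputs are left out of the auxiliary variables. Take a sequence of codes for an achievable tuple, and let $X_k=(B_k,F_k)$. Given $(X_1,X_2)$, the variables $M_1$ and $M_2$ are independent with laws $p(m_k|b_k)$, so $Y_1^n-X_1-X_2-Y_2^n$ is a Markov chain. Since also $I(B_1;B_2)=0$,
\begin{equation}\label{eq:multi}
\begin{split}
n(R_{b_k}+R_{f_k})&\ge H(X_k)\ge I(X_k;Y^n),\\
n(R_{f_1}+R_{f_2})&\ge H(F_1)+H(F_2)\ge I(X_1;X_2)\ge\max\{I(X_2;Y_1^n),I(X_1;Y_2^n)\}.
\end{split}
\end{equation}

Let $Q$ be an independent uniform time index, and let $G$ stand for any of $Y$, $Y_1$, $Y_2$. Two pmfs on a finite set $\mathcal A$ at distance $\epsilon\le1/2$ have entropies differing by at most $\epsilon\log(|\mathcal A|/\epsilon)$ \cite[Theorem 17.3.3]{cover}. Hence $\frac1nH(G^n)$ and $H(G_Q)$ both tend to the entropy of $G$ under $q$, and
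\[
\tfrac1nI(X_k;G^n)\ge\tfrac1nH(G^n)-H(G_Q|X_k,Q)=I(X_kQ;G_Q)-o(1).
\]
With $V=(X_1,Q)$, $U=(X_2,Q)$ and $Y_Q$ in the role of $Y$, the two Markov chains of Theorem \ref{thm:out} hold, and \eqref{eq:multi} gives \eqref{eq:outer} up to $o(1)$.

The support lemma \cite[Appendix C]{elgamal} says that a mixture over a compact connected set of pmfs can be replaced by a mixture of at most $d$ of them while preserving the averages of $d$ given continuous functions. Apply it to the product pmfs on $\my_1\times\my_2$, preserving the law of $Y_Q$, $H(Y_Q|U)$ and $H(Y_{1,Q}|U)$. This gives $|\mathcal U|\le|\my_1||\my_2|+1$. Treat $V$ symmetrically, and take the new $U$ and $V$ conditionally independent given $Y_Q$. The resulting pmfs lie in a fixed compact set. A subsequential limit has $Y$-marginal $q$ and satisfies the Markov chains and \eqref{eq:outer}. By the same compactness, the conclusion extends to the closure of the achievable tuples. \hfill$\blacksquare$

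\begin{thebibliography}{99}
\bibitem{coordination} P. Cuff, H. Permuter and T. Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
\bibitem{wyner} A. D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 2, 1975.
\bibitem{cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 11, 2013. arXiv:1208.4415.
\bibitem{relay} F. Haddadpour, M. H. Yassaee, A. Gohari and M. R. Aref, ``Coordination via a relay,'' in \emph{Proc. IEEE ISIT}, 2012. arXiv:1203.0731.
\bibitem{kurri} G. R. Kurri, V. M. Prabhakaran and A. D. Sarwate, ``Coordination through shared randomness,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021. arXiv:1908.08407.
\bibitem{osrb} M. H. Yassaee, M. R. Aref and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014. arXiv:1203.0730.
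\bibitem{technique} M. H. Yassaee, M. R. Aref and A. Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE ISIT}, 2013. arXiv:1303.0696.
\bibitem{fidelity} M. H. Yassaee, ``One-shot achievability via fidelity,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{sharp} J. Liu, M. H. Yassaee and S. Verd\'u, ``Sharp bounds for mutual covering,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019. arXiv:1901.00179.
\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{elgamal} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}

\end{document}
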